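\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[text={6in,9in},centering]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp local estimates for the Chern-Ricci flow]{Sharp local Calabi and curvature estimates for the Chern-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a solution of the Chern-Ricci flow which stays locally within a factor $N$ of its initial metric, we bound the Calabi quantity and the norm of the Chern curvature by $CN^5$, and by $CN^3$ in the K\"ahler case. Examples show that no smaller exponents work in all dimensions.
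\end{abstract}

\maketitle

\section{Introduction}

A family of Hermitian metrics $g=g(t)$ solves the \emph{Chern-Ricci flow} with initial metric $\hat g$ if
\begin{equation}\label{crf}
\frac{\partial}{\partial t} g_{i\ov j}=-R^C_{i\ov j}:=\partial_i\partial_{\ov j}\log\det g,\qquad g|_{t=0}=\hat g .
\end{equation}
For K\"ahler $\hat g$ this is the K\"ahler-Ricci flow. The equation goes back to Gill \cite{G} and Tosatti-Weinkove \cite{TW}. In applications one often has two-sided bounds for $g$ which degenerate near a subvariety or as time increases, and one needs to know how fast the derivative bounds degenerate.

Let $B_r\subset\mathbb C^n$ be the Euclidean ball of radius $r<1$ about $0$, and suppose that
\begin{equation}\label{equiv}
N^{-1}\hat g\le g(t)\le N\hat g\qquad\text{on } B_r\times[0,T].
\end{equation}
Sherman and Weinkove \cite{ShW2} proved that on a smaller ball
\[
|\hat\nabla g|_g^2\le \frac{CN^\alpha}{r^2},\qquad |\Rm|_g^2\le \frac{CN^\beta}{r^4}
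\]
for some unspecified $\alpha$ and $\beta$. Here $\hat\nabla$ is the Chern connection of $\hat g$ and $\Rm$ is the Chern curvature of $g$. For the K\"ahler-Ricci flow they had obtained $\alpha=3$ and $\beta=8$ in \cite{ShW1}, and they pointed out that torsion kept them from reaching these values in general. Related results include a K\"ahler estimate of Lott-Zhang \cite[Proposition A.1]{LZ} and a recent criterion of Gallo-Vezzoni \cite{GV} for Calabi estimates along Hermitian flows. Neither statement specifies the dependence on $N$, and we know of no improvement of the exponents of \cite{ShW1, ShW2}.

In this paper we find the best exponents which are valid in all dimensions. They are $\alpha=5$, $\beta=10$ for the Chern-Ricci flow, and $\alpha=3$, $\beta=6$ for the K\"ahler-Ricci flow. Write $D=\nabla+\ov\nabla$ for the full covariant derivative of the Chern connection of $g$.

\begin{theorem}\label{main}
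Let $0<r<1$ and $N>1$. Let $g(t)$, $t\in[0,T]$, solve \eqref{crf} near $\ov{B_r}$ and satisfy \eqref{equiv}. Put
\[
K=\frac{N^3}{r^2}+N^5\ \text{ in general},\qquad K=\frac{N^3}{r^2}\ \text{ if $\hat g$ is K\"ahler}.
\]
Then on $B_{r/2}\times[0,T]$,
\begin{enumerate}
\item[(i)] $|\hat\nabla g|_g^2\le CK$,
\item[(ii)] $|\Rm|_g^2\le CK^2$,
\item[(iii)] $|D^j\Rm|_g^2\le C_jK^{j+2}$ for $j=1,2,\dots$,
\end{enumerate}
where $C$ depends only on $\hat g$, and $C_j$ only on $\hat g$ and $j$.
\end{theorem}

Proposition \ref{general} below is a more precise version, with separate upper and lower bounds and arbitrary initial data. It also gives explicit bounds for all derivatives of the metric, up to $t=0$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, the Levi-Civita derivatives of $g$ with respect to $\hat g$ satisfy $|\hat\nabla^j_{\mathbb R}g|^2_{\hat g}\le C_jN^{j+2}K^j$ on $B_{r/2}\times[0,T]$.
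\end{corollary}

Our second theorem shows that the exponents in (i) and (ii) cannot be lowered.

\begin{theorem}\label{sharp}
In each of the following cases and for every sufficiently large $N$, there are $T>0$ and a solution of \eqref{crf} near $\ov{B_{1/2}}$ which satisfies \eqref{equiv} with $r=1/2$ and has the stated property at time $T$. Suprema are over $B_{1/8}$, and $C$ is independent of $N$.
\begin{enumerate}
\item[(i)] Given $\ve>0$, for a dimension $n$ and a Hermitian metric $\hat g$ depending only on $\ve$:
\[
\sup|\hat\nabla g|_g^2\ge N^{5-\ve}\quad\text{and}\quad \sup|\Rm|_g^2\ge N^{10-\ve}.
\]
\item[(ii)] For $n\ge2$ and $\hat g$ Euclidean: $\sup|\hat\nabla g|_g^2\ge C^{-1}N^3$.
\item[(iii)] For $n\ge3$ and $\hat g$ Euclidean: $\sup|\Rm|_g^2\ge C^{-1}N^{6-8/n}$.
\end{enumerate}
\end{theorem}

In particular both $\alpha=3$ and $\beta=8$ are false for the Chern-Ricci flow. The examples, like the estimates, are local. Apart from the K\"ahler value $\alpha=3$, we do not determine the best exponents in a \emph{fixed} dimension.

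The proof of Theorem \ref{main} uses only the maximum principle, so it supplies the elementary proof of the higher order estimates discussed in the last remark of \cite{ShW2}. We start from the evolution equation in \cite{ShW2} for Calabi's quantity \cite{Ca, PSS}. The main point is that derivatives of the torsion involve only a part of the Christoffel symbols, and that this part is the good term in the parabolic Schwarz lemma (cf. \cite{Y, ST, GV}).

The examples have two ingredients. The first is a family of K\"ahler metrics collapsing the fibers of $z_1^2+\dots+z_k^2$. It is modeled on the Calabi-Yau metrics on $\mathbb C^k$ of Li \cite{Li}, Conlon-Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz}, although we do not use their theorems. The second is a way of using a fixed torsion tensor to place such a metric in a ball of radius about $1/N$ while keeping \eqref{equiv} outside it. This accounts for the term $N^5$, which is the value of $N^3/r^2$ at $r=1/N$.

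\section{Preliminaries}

We use the conventions of \cite{ShW2}, but take the Euclidean metric $I$ as reference. Thus $\Gamma_{ij}^k=g^{\ov lk}\partial_ig_{j\ov l}$ is regarded as a tensor, and
\[
R_{i\ov jk}{}^l=-\nabla_{\ov j}\Gamma_{ik}^l,\qquad \Tor_{ij\ov k}=\partial_ig_{j\ov k}-\partial_jg_{i\ov k}.
\]
Since the Chern-Ricci form is closed, the components $\Tor_{ij\ov k}$ of the torsion do not depend on $t$. We write $\partial^j$ for the collection of all Euclidean derivatives of order $j$. Pointwise norms are $|\cdot|$ for $g$ and $|\cdot|_0$ for $I$. The complex Hessian of a function $w$ is denoted $w''$. A product $X*Y$ is a linear combination of contractions, using $g$, of the factors or their conjugates.

Let $\Delta=g^{\ov qp}\nabla_p\nabla_{\ov q}$ and $\Box=\partial_t-\Delta$, and put $\tilde R_{k\ov l}=g^{\ov qp}R_{p\ov qk\ov l}$. The Bianchi identities \cite[Section 2]{ShW2} show that $R^C-\tilde R$ is a sum of traces of $D\Tor$ and its conjugate, and that $\Delta\Gamma_{ij}^k=-\nabla_i\tilde R_j{}^k+\Tor*\Rm$. Since $\partial_t\Gamma_{ij}^k=-\nabla_i(R^C)_j{}^k$, we get
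\begin{equation}\label{boxGamma}
\Box\Gamma=g*D^2\Tor+\Tor*D\Gamma .
\end{equation}
For any tensor $X$,
\begin{equation}\label{bochner}
\Box|X|^2=-|DX|^2+2\operatorname{Re}\langle\Box X,X\rangle+\Rm*X*X,\qquad \bigl|\nabla|X|^2\bigr|^2\le2|X|^2|DX|^2 .
\end{equation}
The curvature term comes from $\partial_tg=-R^C$ and from commuting $\nabla_p$ with $\nabla_{\ov q}$. If $X$ has only unbarred indices, the two contributions combine to $(R^C-\tilde R)*X*X$, as in \cite[Section 3]{ShW2}. In that case
\begin{equation}\label{bochner2}
\Box|X|^2\le-|DX|^2+2|\Box X||X|+C|D\Tor||X|^2 .
\end{equation}

We will prove the following estimate in Sections \ref{seccalabi} and \ref{seccurv}.

\begin{proposition}\label{general}
Let $0<r<1$, $0<\lambda\le1\le\Lambda$ and $0<t_*\le T$. Suppose that $\partial_tg=-R^C$ and $\lambda I\le g\le\Lambda I$ on $\ov{B_r}\times[0,T]$. Let $\mu=0$ if $g$ is K\"ahler and $\mu=\lambda^{-3/2}$ otherwise, and put
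\[
E=\frac1{\lambda r^2}+\frac1{t_*},\qquad K=\frac\Lambda\lambda\,(E+\mu^2).
\]
Then for $j\ge0$, on $B_{r/2}\times[t_*,T]$,
\[
|D^j\Gamma|^2+|\partial^{j+1}g|^2\le C_jK^{j+1},
\]
where $C_j$ depends only on $n$, $j$ and the Euclidean $C^{j+2}$ norm of $\Tor_{ik\ov l}$. If $C_j$ may also depend on $g(0)$, the estimate holds on $B_{r/2}\times[0,T]$ with $1/t_*$ omitted from $E$.
\end{proposition}

Theorem \ref{main} and Corollary \ref{cor} follow on taking $\lambda^{-1}=\Lambda=CN$. Indeed $|\hat\nabla g|=|\Gamma-\hat\Gamma|$ with $|\hat\Gamma|^2\le CN^3$, while $\Rm=-\ov\nabla\Gamma$ and $|\partial^jg|_0^2\le\Lambda^{j+2}|\partial^jg|^2$.

For the examples we need Schauder theory and two further known results. First, on a closed ball, the Dirichlet problem $\det(g+w'')=F$ with smooth $F>0$, smooth Hermitian $g\ge0$ and smooth boundary values has a smooth solution with $g+w''>0$. See \cite{CKNS} for $g=0$ and \cite[Theorem 1.1]{GL} in general; on a ball the subsolution required there always exists. The solution is unique by the maximum principle, and depends smoothly on parameters by the implicit function theorem.

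Second, we use Savin's theorem \cite{Sa}, as stated in \cite[Theorem 1.6]{F}. Let $\mathcal F(X,z)$ be nondecreasing in the symmetric matrix $X$, with $\mathcal F(0,z)=0$. Suppose that $\mathcal F$ is uniformly elliptic and bounded in $C^2$ for $X$ near $0$. Then every viscosity solution of $\mathcal F(\partial^2w,z)=0$ in $B_1$ with $\sup|w|$ small is bounded in $C^{2,1/2}(B_{1/2})$, with constants depending only on these data. We apply it in the following form (cf. \cite[Section 2.4]{Li2}).

\begin{lemma}\label{savin}
Let $0<\ell<1$. On $B_\ell\subset\mathbb C^n$ let $g$ and $g+w''$ be smooth Hermitian metrics with $\det(g+w'')=e^f\det g$. Assume that for all $j\ge0$,
\[
g\ge\ell I,\qquad|\partial^jg|_0\le C_j\ell^{-1-j},\qquad|\partial^jf|_0\le C_j\delta\ell^{-j},\qquad|w|\le\delta\ell^7 .
\]
If $\delta\le\delta_0$, then at the origin $\frac12g\le g+w''\le2g$ and $|\partial^jw|_0\le C_j'\delta\ell^{7-4j}$. The constants $\delta_0>0$ and $C_j'$ depend only on $n$ and the sequence $(C_j)$.
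\end{lemma}

\begin{proof}
For a small constant $a>0$ choose a linear map $L$ with $L^*g(0)=a^2\ell^7I$. Then $\|L\|\le a\ell^3$ and $\|L^{-1}\|\le Ca^{-1}\ell^{-4}$. Pull back by $L$ and divide $g$ and $w$ by $a^2\ell^7$. On $\ov{B_1}$ we now have $\frac12I\le g\le2I$, with all derivatives of $g$ bounded. Moreover $w$, $f$ and all derivatives of $f$ are $O(\delta)$. It suffices to show that every derivative of $w$ at $0$ is $O(\delta)$.

The implicit function theorem gives $w_0$, of size $O(\delta)$ in $C^{4,1/2}(\ov{B_1})$, such that $g_0=g+w_0''$ has $\det g_0=e^f\det g$. Apply Savin's theorem to $w-w_0$ and the operator $u\mapsto\det(g_0+u'')-\det g_0$, where the determinant is taken to be zero off the positive cone. This bounds $w$ in $C^{2,1/2}(B_{1/2})$. Hence $g+w''$ is uniformly positive, and Schauder estimates bound all derivatives of $w$ on $B_{1/4}$. Finally $w$ solves the linear equation $a^{\ov ji}w_{i\ov j}=f$ with $(a^{\ov ji})=\int_0^1(g+\tau w'')^{-1}d\tau$, and Schauder estimates for this equation give the factor $\delta$.
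\end{proof}

\section{Local Calabi estimate}\label{seccalabi}

Here we prove the case $j=0$ of Proposition \ref{general}. Let $\cQ_j$ be the product of the closed ball of radius $(1+2^{-j})r/2$ with $[(1-2^{-j})t_*,T]$. Let $0\le\rho_j\le1$ equal $1$ on $\cQ_{j+1}$ and vanish on the parabolic boundary of $\cQ_j$, with
\[
|\nabla\rho_j|^2+|\Box\rho_j|\le C_jE .
\]
For the last assertion of the proposition we use instead the time interval $[0,T]$ and cutoffs independent of $t$. A maximum may then occur at $t=0$, but there the required bounds hold because $K\ge1$.

Define
\[
S=|\Gamma|^2,\qquad Q=|D\Gamma|^2,\qquad v=\lambda\sum_p|dz^p|^2,\qquad P=\lambda\sum_p|\nabla dz^p|^2 .
\]
Then $0<v\le n$, $|\nabla v|^2\le nP$ and $|\nabla S|^2\le2SQ$.

We first estimate the torsion. The tensor $\partial^j\Tor$ has $j+3$ lower indices and bounded components, so
\begin{equation}\label{dT}
|\partial^j\Tor|\le C_j\mu^{j+1}.
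\end{equation}
Next,
\[
\nabla_a\Tor_{ij\ov k}=\partial_a\Tor_{ij\ov k}-\Gamma_{ai}^p\Tor_{pj\ov k}-\Gamma_{aj}^p\Tor_{ip\ov k},\qquad
\nabla_{\ov a}\Tor_{ij\ov k}=\partial_{\ov a}\Tor_{ij\ov k}-\ov{\Gamma_{ak}^p}\,\Tor_{ij\ov p}.
\]
For each fixed $p$, the $2$-tensor $\Gamma^p_{ai}=-(\nabla dz^p)_{ai}$ has norm at most $(P/\lambda)^{1/2}$, and the $2$-tensor which multiplies it has norm at most $C/\lambda$. Therefore
\begin{equation}\label{DT}
|D\Tor|\le C(\mu\sqrt P+\mu^2).
\end{equation}
What matters is that $P$, and not $S$, appears here. Differentiating $D\Tor=\partial\Tor+\Gamma*\Tor$ gives $D^2\Tor=\partial^2\Tor+\Gamma*\partial\Tor+D\Gamma*\Tor+\Gamma*D\Tor$, and hence
\[
|D^2\Tor|\le C\bigl(\mu\sqrt Q+(\mu\sqrt P+\mu^2)\sqrt S+\mu^3\bigr).
\]
Put $\tilde S=S+\mu^2+1$. Apply \eqref{bochner2} to $\Gamma$, using \eqref{boxGamma}, and to $dz^p$, using $\Box\,dz^p=0$. With Young's inequality we obtain
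\[
\Box\tilde S\le-\tfrac34Q+C(\mu\sqrt P+\mu^2)\tilde S,\qquad \Box v\le-\tfrac12P+C\mu^2 .
\]

Let $W=\tilde Se^{\delta v}$ with $\delta=1/(32n)$. Since $2\delta|\nabla S||\nabla v|\le\frac14Q+\frac\delta4P\tilde S$,
\[
e^{-\delta v}\Box W\le\Box\tilde S+\delta\tilde S\,\Box v+2\delta|\nabla S||\nabla v|\le-\tfrac12Q-\tfrac\delta8P\tilde S+C\mu^2\tilde S .
\]
Also $|\nabla W|^2/W\le C(Q+P\tilde S)$. Thus $\Box W\le-C^{-1}|\nabla W|^2/W+C\mu^2W$. The negative term absorbs the cross term produced by the cutoff, and so
\begin{equation}\label{boxW}
\Box(\rho_0^2W)\le C(E+\mu^2)\tilde S .
\end{equation}

Now let $u=\lambda^{-1}\sum_kg_{k\ov k}$, so that $0<u\le n\Lambda/\lambda$. We have
\[
\partial_tg_{k\ov k}=g^{\ov ji}\partial_k\partial_{\ov k}g_{i\ov j}-|\partial_kg|^2,\qquad
\partial_k\partial_{\ov k}g_{i\ov j}-\partial_i\partial_{\ov j}g_{k\ov k}=\partial_{\ov k}\Tor_{ki\ov j}+\partial_i\ov{\Tor_{kj\ov k}} .
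\]
Since $S\le\lambda^{-1}\sum_k|\partial_kg|^2$, it follows that
\begin{equation}\label{boxu}
\Box u\le-S+C\mu^2 .
\end{equation}
Consider $f=\rho_0^2W+B(E+\mu^2)u$ on $\cQ_0$. If the constant $B$ is large, \eqref{boxW} and \eqref{boxu} give
\[
\Box f\le(E+\mu^2)\bigl(-S+C(\mu^2+1)\bigr).
\]
If $f$ attains its maximum off the parabolic boundary, then $S\le C(\mu^2+1)$ at that point, and so $f\le CK$. The bound $f\le CK$ also holds on the parabolic boundary. We conclude that $S\le CK$ on $\cQ_1$.

\section{Local curvature bound and higher order estimates}\label{seccurv}

We now complete the proof of Proposition \ref{general}. Give $D^i\Gamma$, $\partial^i\Tor$ and their conjugates the weight $i+1$. Let $\cP_w^j$ denote any sum of $*$-products of these tensors which has total weight $w$ and involves $D^i\Gamma$ only for $i\le j$. Since $D=\partial+\Gamma*{}$, we have $D\cP_w^j=\cP_{w+1}^{j+1}$. The commutators of Chern derivatives are given by torsion and curvature, so
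\[
\Box DX-D\Box X=\Tor*D^2X+(\Rm+D\Tor+\Tor*\Tor)*DX+(D\Rm+\Tor*\Rm)*X .
\]
Starting from \eqref{boxGamma}, induction gives
\begin{equation}\label{boxDj}
\Box D^j\Gamma=\cP_{j+3}^{j+1}.
\end{equation}

Put $H_j=K^{-j-1}|D^j\Gamma|^2$. Let $j\ge1$ and assume that $H_i\le C$ on $\cQ_j$ for all $i<j$. By \eqref{dT}, $|\partial^i\Tor|^2\le CK^{i+1}$. In a term of $\cP^{j+1}_{j+3}$, the tensor $D^{j+1}\Gamma$ can only be multiplied by a factor of weight one, and $D^j\Gamma$ occurs at most twice. In a term of $\cP_{j+2}^j$, the tensor $D^j\Gamma$ occurs at most once. Hence \eqref{bochner} and \eqref{boxDj} give, on $\cQ_j$,
\[
K^{-1}\Box H_j\le-\tfrac12H_{j+1}+C(H_j^{3/2}+1),\qquad K^{-1}\Box H_{j-1}\le-\tfrac12H_j+C,
\]
and
\[
2K^{-1}|\nabla H_{j-1}||\nabla H_j|\le4H_j\sqrt{H_{j-1}H_{j+1}}\le\tfrac14H_j^2+16H_{j-1}H_{j+1}.
\]
Following Shi \cite{Shi}, let $G=(B+H_{j-1})H_j$ with $B=1+32\sup_{\cQ_j}H_{j-1}$. Then
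\[
K^{-1}\Box G\le-\tfrac14H_j^2+C(H_j^{3/2}+1)\le-C^{-1}G^2+C .
\]
At a positive maximum of $\rho_j^2G$ off the parabolic boundary we have $\rho_j\nabla G=-2G\nabla\rho_j$, and so
\[
0\le\Box(\rho_j^2G)\le K\rho_j^2(C-C^{-1}G^2)+CEG .
\]
As $E\le K$, this gives $\rho_j^2G\le C$. Therefore $H_j\le C$ on $\cQ_{j+1}$, which completes the induction. The case $j=1$ is the curvature bound.

Finally $\partial g=\Gamma*g$, so $\partial^{j+1}g=\cP^j_{j+1}$ and $|\partial^{j+1}g|^2\le C_jK^{j+1}$. This proves Proposition \ref{general}, and with it Theorem \ref{main} and Corollary \ref{cor}.

\section{K\"ahler metrics with large curvature}

In this section we construct the first ingredient of the examples. Fix integers $k\ge3$ and $m\ge29(k-1)$. For a small parameter $s>0$ put
\[
p=\frac m{k-1},\qquad d=4k+2,\qquad A=s^{-p-d}.
\]
On $\mathbb C^k$ define
\[
q=z_1^2+\dots+z_k^2,\qquad x=|z|^2,\qquad y=|q|^2,\qquad\sigma=1-x .
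\]
Fix a smooth positive function $F(x)$ on $[0,1)$ which equals $\sigma^{-m}$ for $x\ge1/2$.

From now on, constants $C, C_j$ may depend on $k,m,F$ but not on $s$. \emph{Exponents $c,c_0,c_1,\dots$ depend only on $k$.} We call a family $f$ of functions or matrices, indexed by $s$, \emph{tame} if there is such an exponent $c$ with
\[
|\partial^jf|_0\le C_js^{-c(1+j)}\qquad\text{for all }j\ge0 .
\]
Derivatives of tame families are tame, as are the sum and the product of two of them. If $f>0$ and $1/f$ are tame, then so is $f^\theta$, with one exponent $c$ for all $|\theta|\le1$.

\begin{proposition}\label{model}
For small $s$ there is a smooth strictly plurisubharmonic function $\Phi$ on $\{\sigma\ge s\}$, depending smoothly on $s$, such that $\det\Phi''=AF$ and:
\begin{enumerate}
\item[(i)] $C^{-1}I\le\Phi''\le CAI$ on $\{\sigma\ge2s\}$;
\item[(ii)] on $\{2s\le\sigma\le9s\}$, the function $s^p\Phi$ is tame and $s^p\Phi''\ge C^{-1}sI$;
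\item[(iii)] for the metric $\Phi''$, the suprema of $|\Gamma|^2$ and of $|\Rm|$ over $B_{1/8}$ are both at least $C^{-1}A^{1-2/k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate solution.} We look for $\Phi_0=Ay+\psi(x,y)$, with $\psi$ defined for $0\le\sqrt y\le x\le1-s$. On the fibers of $q$ this is Stenzel's ansatz \cite{St}. Let $G(x,y)>0$ be smooth and equal to $1$ for $x\le1/4$. With $x_\tau=(y+\tau^2(x^2-y))^{1/2}$, define
\[
Y=(k-1)\int_0^1\tau^{k-2}G(x_\tau,y)\,d\tau,\qquad
\psi[G]=x+\int_{\sqrt y}^x\bigl(Y(x',y)^{1/(k-1)}-1\bigr)dx' .
\]
Both are smooth. To see this, substitute $x'=x_\tau$ in the second integral and note that $G-1$ and $Y-1$ vanish for $x\le1/4$. Integration by parts gives $xY+(x^2-y)Y_x/(k-1)=xG$. Since $\psi=\psi[G]$ has $\psi_x^{k-1}=Y$, this says
\[
\psi_x^{k-2}\bigl(\psi_x+(x-y/x)\psi_{xx}\bigr)=G .
\]
For $z\ne0$, the restriction of $\psi''$ to $\ker dq$ has the eigenvalue $\psi_x$ with multiplicity $k-2$, and the remaining eigenvalue is $\psi_x+(x-y/x)\psi_{xx}=G\psi_x^{2-k}$. The matrix $y''=(q_i\ov{q_j})$ has kernel $\ker dq$ and trace $4x$. Therefore
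\begin{equation}\label{det}
\det(Ay+\psi[G])''=4AxG+\det\psi[G]'' .
\end{equation}
Note that $\psi''-\psi_xI$ is built from the covectors $\sum\ov z_i\,dz_i$ and $dq$. Computing with their Gram matrix shows that $\det\psi''$ is a homogeneous polynomial of degree $k$ in the first and second derivatives of $\psi(x,y)$, with coefficients polynomial in $x,y$.

Write $f=\cO(s^b\sigma^{-a})$ if, for each $j\ge0$, the $j$th derivatives of $f$ in $(x,y)$ are bounded by $C_js^b\sigma^{-a-2j}$. Fix $G_0(x)>0$ equal to $1$ for $x\le1/4$ and to $F/(4x)$ for $x\ge1/2$. We have $1-x_\tau\ge\sigma$ for all $\tau$, and $1-x_\tau\le2\sigma$ for $\tau\ge1-\sigma$. So the corresponding $Y_0$ is at least $C^{-1}\sigma^{1-m}$, and its $j$th derivatives are bounded by $C_j\sigma^{-m-j}$.

Suppose that $G-G_0=\cO(s\sigma^{1-m})$. Then $Y-Y_0=\cO(s\sigma^{1-m})$. Hence $Y$ is comparable to $Y_0$, and its $j$th derivatives are bounded by $C_j\sigma^{-2j}Y$. It follows that
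\begin{equation}\label{psi}
\psi[G]=\cO(\sigma^{-p}),\qquad \psi[G]''\big|_{\ker dq}\ge C^{-1}\sigma^{1-p}I,
\end{equation}
and that $Y^{1/(k-1)-1}=\cO(\sigma^{m-1-p})$. If $\tilde G$ is another such function and $G-\tilde G=\cO(s^b\sigma^{1-m})$, we can integrate along the segment from $G$ to $\tilde G$ to get $\psi[G]-\psi[\tilde G]=\cO(s^b\sigma^{-p})$. Since $kp=m+p$ and $\sigma\ge s$, the choice of $d$ gives $A^{-1}\sigma^{-k(p+4)}\le s\sigma^{1-m}$. Thus
\[
A^{-1}\det\psi[G]''=\cO(s\sigma^{1-m}),\qquad A^{-1}\bigl(\det\psi[G]''-\det\psi[\tilde G]''\bigr)=\cO(s^{b+1}\sigma^{1-m}).
\]

Let $\chi_0(x)$ be a cutoff equal to $0$ for $x\le1/4$ and to $1$ for $x\ge1/2$, and set
\[
G_{i+1}=G_0-\frac{\chi_0}{4Ax}\det\psi[G_i]'' .
\]
By induction, $G_{i+1}-G_i=\cO(s^{i+1}\sigma^{1-m})$. Fix $i\ge p+d$ and let $\Phi_0=Ay+\psi[G_i]$. By \eqref{det},
\begin{equation}\label{approx}
\det\Phi_0''=AF\bigl(1+\cO(s/A)\bigr)\qquad\text{for }x\ge1/2 .
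\end{equation}
Moreover,
\begin{equation}\label{Phi0}
C^{-1}(\sigma^{1-p}I+Ay'')\le\Phi_0''\le CAI .
\end{equation}
For $x\le1/4$ this is clear, as $\Phi_0''=I+Ay''$. For $x\ge1/4$, split a vector as $X_1+X_2$ with $X_1\in\ker dq$ and $X_2\perp\ker dq$. By \eqref{psi} and Young's inequality, the value of $\psi''$ on it is at least $C^{-1}\sigma^{1-p}|X_1|_0^2-C\sigma^{-p-9}|X_2|_0^2$. The value of $Ay''$ is at least $A|X_2|_0^2$, and $d>9$. This proves \eqref{Phi0}.

\smallskip
\emph{Step 2: the exact solution.} Solve $\det\Phi''=AF$ on $\{\sigma\ge s\}$ with $\Phi=\Phi_0$ on the boundary. We claim that
\begin{equation}\label{C0}
|\Phi-\Phi_0|\le C .
\end{equation}
Let $L$ be a large constant. At an interior maximum of $\Phi-\Phi_0+Lx$ we would have $0<\Phi''\le\Phi_0''-LI$. This is impossible for $x\le1/2$, where the least eigenvalue of $\Phi_0''$ is bounded. For $x\ge1/2$ it gives $\det\Phi''\le(1-L/(CA))\det\Phi_0''$, contradicting \eqref{approx}.

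The function $\Phi-\Phi_0-L|z|$ cannot have a minimum at $0$. At any other interior minimum, $\Phi''\ge\Phi_0''+\frac L{4|z|}I$. For $x\ge1/2$ this again contradicts \eqref{approx}. For $x\le1/2$ it gives $\det\Phi''\ge C^{-1}Ax\,(L/4|z|)^{k-1}>AF$, because $k\ge3$. So both extrema occur on the boundary, and \eqref{C0} follows.

\smallskip
\emph{Step 3: estimates for small $\sigma$.} Consider a point at which $\sigma=\sigma_*\in[2s,1/2]$. We may assume that $z_1$ is its largest coordinate in modulus. Near this point use the coordinates $(\zeta,z_2,\dots,z_k)$, where $\zeta=(A\sigma_*^p)^{1/2}q$. Since $A\sigma_*^p\ge1$, the coordinate $z_1$ is a function of these with bounded derivatives. We have $\sigma_*^p\Phi_0=|\zeta|^2+\sigma_*^p\psi$.

By \eqref{psi}--\eqref{C0}, the hypotheses of Lemma \ref{savin} hold in these coordinates for
\[
g=\sigma_*^p\Phi_0'',\qquad w=\sigma_*^p(\Phi-\Phi_0),\qquad\ell=C^{-1}\sigma_*^4,\qquad\delta=C\sigma_* .
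\]
Here we use $p\ge29$ to get $|w|\le\delta\ell^7$. Hence there is $\sigma_0>0$, independent of $s$, such that
\begin{equation}\label{outer}
\tfrac12\Phi_0''\le\Phi''\le2\Phi_0''\qquad\text{for }2s\le\sigma\le\sigma_0 .
\end{equation}
If $\sigma_*\le9s$, the derivatives of $\zeta$ with respect to $z$ are at most $Cs^{-d/2}$. So the derivative bounds in the lemma show that $s^p(\Phi-\Phi_0)$ is tame there. By \eqref{psi}, $s^p\Phi_0$ is tame as well. With \eqref{Phi0} and \eqref{outer}, this proves (ii).

\smallskip
\emph{Step 4: estimates for $\sigma\ge\sigma_0$.} Let $g=\Phi''$. The function $H=\operatorname{tr}_g(I+Ay'')$ is the energy density of the holomorphic map $(z,\sqrt A\,q)$ into flat $\mathbb C^{k+1}$. On $\{\sigma\ge\sigma_0\}$ the Ricci curvature of $g$ is $-(\log F)''\ge-CI\ge-CHg$. So the Schwarz lemma calculation \cite{Y} gives $\Delta\log H\ge-CH$. By \eqref{Phi0}, $\Delta(\Phi_0-\Phi)\ge C^{-1}H-k$. Therefore, for a large constant $L$,
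\[
\Delta\bigl(\log H+L(\Phi_0-\Phi)\bigr)\ge H-Lk .
\]
On $\{\sigma=\sigma_0\}$, $H$ is bounded by \eqref{outer}. The maximum principle and \eqref{C0} now give $H\le C$, that is,
\begin{equation}\label{inner}
\Phi''\ge C^{-1}(I+Ay'')\qquad\text{for }\sigma\ge\sigma_0 .
\end{equation}
Since $\det\Phi''\le CA$ on this set, also $\Phi''\le CAI$. Together with \eqref{outer} this proves (i).

\smallskip
\emph{Step 5: curvature.} By uniqueness, $\Phi$ is invariant under $O(k,\mathbb R)$ and under $z\mapsto e^{\sqrt{-1}\theta}z$. Hence $g(0)=\gamma_0I$ with $\gamma_0=(AF(0))^{1/k}$. On the $z_1$-axis, $g_{1\ov j}=0$ for $j>1$ and $\gamma=g_{1\ov1}$ depends only on $|z_1|$. Consequently, on this axis,
\[
|\Gamma|^2\ge\gamma^{-1}|\partial_1\log\gamma|^2,\qquad|\Rm|\ge\gamma^{-2}|R_{1\ov11\ov1}|=\gamma^{-1}|\partial_1\partial_{\ov1}\log\gamma| .
\]
By \eqref{inner}, $\gamma\ge C^{-1}A|z_1|^2$. So there is a first radius $r_1$ at which $\gamma=2\gamma_0$, and $r_1^2\le C\gamma_0/A$, which tends to $0$ with $s$.

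In the disc $|z_1|\le r_1$ we have $\gamma\le2\gamma_0$, and $|\partial_1\log\gamma|\ge(\log2)/(2r_1)$ at some point. The function $\log(\gamma/\gamma_0)-(\log2)|z_1|^2/r_1^2$ vanishes at the center and on the boundary. It therefore has an interior minimum, at which $\partial_1\partial_{\ov1}\log\gamma\ge(\log2)/r_1^2$. Since $(\gamma_0r_1^2)^{-1}\ge C^{-1}A^{1-2/k}$, this proves (iii).
\end{proof}

\section{Sharpness of the exponents}

In this final section we prove Theorem \ref{sharp}. A metric with constant determinant is a stationary solution of the flow. The next lemma says that by slowly changing the boundary values we can make the flow follow any path of such metrics with fixed torsion.

\begin{lemma}\label{slow}
Let $h_\tau$, $\tau\in[0,1]$, be a smooth path of Hermitian metrics near a closed ball $\ov B$. Suppose that each $\det h_\tau$ is constant and that the components $\Tor_{ij\ov k}$ of the torsion of $h_\tau$ are independent of $\tau$. Then for every $\delta>0$ there are $T>0$, a map $t\mapsto\tau(t)$ with $\tau(T)=1$, and a smooth solution of \eqref{crf} on $\ov B\times[0,T]$ with $\hat g=h_0$, such that $\|g(t)-h_{\tau(t)}\|_{C^2(\ov B)}\le\delta$ for all $t$.
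\end{lemma}

\begin{proof}
Reparametrize so that $h_\tau=h_0$ for $\tau\le1/2$. By the $\partial\ov\partial$-lemma, $h_\tau=h_0+\phi_\tau''$ for a smooth family $\phi_\tau$ vanishing for $\tau\le1/2$. The metrics $g=h_{t/T}+w''$ solve the flow provided that
\begin{equation}\label{weq}
\partial_tw=\log\frac{\det(h_{t/T}+w'')}{\det h_{t/T}}-\frac1T\,(\partial_\tau\phi)_{t/T}.
\end{equation}
Consider functions which vanish for $t\le T/2$, and require also $w=0$ on $\partial B$. On these functions, the operator $\partial_t-\Delta_{h_{t/T}}$ has an inverse from the parabolic H\"older space $C^{2,1/2}$ to $C^{4,1/2}$ whose norm is bounded independently of $T$. Indeed, a multiple of the quadratic defining function of $B$ is a barrier giving the $C^0$ bound, and Schauder estimates then apply on unit time intervals. The remaining terms in \eqref{weq} are a quadratic error in $w''$ and a forcing term of size $O(1/T)$. For large $T$ the contraction mapping theorem gives a solution of size $O(1/T)$ in $C^{4,1/2}$, which is smooth by parabolic regularity.
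\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, parts (ii) and (iii)]
We apply Lemma \ref{slow} on $\ov{B_{3/5}}$, with $\delta$ small depending on $N$. For (ii), let $\nu=(N/10)^\tau$ and
\[
h_\tau=\nu^{-1}|dz_1|^2+\nu|dz_2+\tau z_1dz_1|^2+\sum_{i>2}|dz_i|^2 .
\]
These metrics are K\"ahler, with determinant $1$ and eigenvalues in $[1/(3\nu),3\nu]$. At the origin $h_1$ has $|\Gamma|^2=(N/10)^3$.

For (iii), take $k=n$ and $F=1$ for $x\le2/5$ in Proposition \ref{model}. On $\{x<2/5\}$ the K\"ahler metrics $h^s=A^{-1/2}\Phi''$, $0<s\le s_0$, have constant determinant and satisfy
\[
C^{-1}A^{-1/2}I\le h^s\le CA^{1/2}I,\qquad\sup_{B_{1/8}}|\Rm|\ge C^{-1}A^{3/2-2/n}.
\]
Join $I$ to $h^{s_0}$ by a fixed path, passing first through multiples of $I$ and then through the matrices $h^{s_0}(\tau z)$, $0\le\tau\le1$. Then decrease $s$ until $N=C'A^{1/2}$, where $C'$ is a large constant. After reparametrization this is a smooth path, and the lemma gives the result.
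\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part (i)]
Take $F=\sigma^{-m}$ in Proposition \ref{model}. We will construct a family of metrics with constant determinant and fixed torsion in dimension $n=k+l+1$, where $l=m(k+1)$. Let $\cE=\{\sigma\le9s\}\subset\mathbb C^k$. This set contains the whole exterior of the unit ball.

\smallskip
\emph{Step 1: extending $\Phi$.} Let $0\le\chi\le1$ be a fixed smooth function of $\sigma/s$, equal to $1$ for $\sigma\ge4s$ and to $0$ for $\sigma\le3s$. Let $\theta$ be a smooth convex function which vanishes on $(-\infty,-6]$ and has slope $1$ on $[-5,\infty)$. Define on $\mathbb C^k$
\[
\tilde\Phi=\chi\Phi+s^{1-p-c_0}\,\theta(-\sigma/s).
\]
The second term is plurisubharmonic, and its complex Hessian is $s^{-p-c_0}I$ for $\sigma\le5s$. By Proposition \ref{model}(ii) we can choose $c_0$ so that $\tilde\Phi''>0$ everywhere, and so that $s^p\tilde\Phi''$ and its inverse are tame on $\cE$. For $\sigma\ge6s$ we have $\tilde\Phi=\Phi$.

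\smallskip
\emph{Step 2: adding torsion.} The Hermitian $(k+1)\times(k+1)$ matrix
\[
M(z)=\begin{pmatrix}1&z^{\mathsf T}\\ \ov z&I\end{pmatrix}
\]
is affine in $(z,\ov z)$, is positive for $|z|<1$, and has determinant $\sigma$. Let $M_1=\chi M+(1-\chi)I$ and $\tilde M=bM_1$, where $b>0$ is defined by $\det\tilde\Phi''\,(\det\tilde M)^m=A$. Then $\tilde M=M$ for $\sigma\ge6s$. Explicitly,
\[
b=s^{(m-d)/l}\,\bigl(\det(s^p\tilde\Phi'')\bigr)^{-1/l}\,(\det M_1)^{-1/(k+1)} .
\]
All three exponents lie in $[-1,1]$, so $\tilde M$ and its inverse are tame on $\cE$.

Let $w=(w_1,\dots,w_m)\in(\mathbb C^{k+1})^m$ with $|w|\le1$, and put
\[
g_M=\sum_{\nu}M_{i\ov j}(z)\,dw_\nu^i\,d\ov{w_\nu^j},\qquad V=\sum_\nu(\tilde M-M)_{i\ov j}\,w_\nu^i\ov{w_\nu^j}.
\]
With $\eta=s^{c_1-p}$, define in the variables $Z=(z,w)$
\[
g_1=\tilde\Phi''+\eta(g_M+V'')=\begin{pmatrix}\tilde\Phi''+\eta X_1&\eta X_2\\ \eta X_2^*&\eta\tilde M^{\oplus m}\end{pmatrix}.
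\]
The blocks $X_1,X_2$ vanish for $\sigma\ge6s$. They are tame, because they involve $M$ only through its derivatives. Choose $c_1$ large. Then $g_1$ is within a factor $2$ of $\tilde\Phi''\oplus\eta\tilde M^{\oplus m}$. Taking the $k\times k$ Schur complement shows that $s^pg_1$ and its inverse are tame over $\cE$, and that
\[
\det g_1=A\eta^le^h,
\]
where $h$ is tame, $|h|\le1$, and $h=0$ for $\sigma\ge6s$.

\smallskip
\emph{Step 3: correcting the determinant to high order.} Add one more variable $\zeta$ with $|\zeta|\le1$, and let $\xi=\zeta+\ov\zeta$. Choose $c_2$ so that, over $\cE$, the function $h$ and the matrix $\mathsf B=s^{c_2}(s^pg_1)^{-1}$ are bounded, with all their derivatives, in the variables $\tilde Z=s^{-c_2}Z$. Let $\eta_1=s^{3c_2+1-p}$. For a real function $U(Z,\xi)$, the form $g_2=g_1+\eta_1U''$ satisfies
\[
\frac{\det g_2}{\eta_1\det g_1}=\det\begin{pmatrix}I+s\mathsf BU_{\tilde Z\ov{\tilde Z}}&s\mathsf BU_{\tilde Z\xi}\\ U_{\xi\ov{\tilde Z}}&U_{\xi\xi}\end{pmatrix}=U_{\xi\xi}+s\mathcal R(U).
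\]
Here $\mathcal R(U)$ is a polynomial in the second derivatives of $U$ with respect to $(\tilde Z,\xi)$, whose coefficients are bounded with all their derivatives. It vanishes on any open set where $U$ is independent of $Z$.

Let $U_0=e^{-h}\xi^2/2$, and define $U_{i+1}$ by
\[
(U_{i+1})_{\xi\xi}=e^{-h}-s\mathcal R(U_i),\qquad U_{i+1}=(U_{i+1})_\xi=0\ \text{ at }\xi=0 .
\]
By induction, $U_{i+1}-U_i$ and all its derivatives in $(\tilde Z,\xi)$ are $O(s^{i+1})$. Also $U_i=\xi^2/2$ where $\sigma>6s$, and we extend $U_i$ by this formula to all $z$.

Take $U=U_J$, where $J$ will be fixed in Step 5. Constants, but not exponents, may now depend on $J$. For small $s$, the metric $g_2$ is uniformly equivalent to $g_1\oplus\eta_1$, and
\begin{equation}\label{detg2}
\det g_2=A\eta^l\eta_1e^{-f},\qquad|\partial^jf|_0\le C_js^{J-c_2j}.
\end{equation}
For $\sigma>6s$ we have $f=0$ and
\begin{equation}\label{core}
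g_2=\Phi''\oplus\eta M^{\oplus m}\oplus\eta_1 .
\end{equation}

\smallskip
\emph{Step 4: rescaling.} Let $R=s^{-p/2}$. On $\ov{B_1}\subset\mathbb C^n$, let $g_3$ be $(R\eta)^{-1}$ times the pull-back of $g_2$ by $(z,w,\zeta)\mapsto(Rz,w,\zeta)$. We keep the name $f$ for the pull-back of $f$. Since
\[
R^{-1}M(Rz)=M(z)+(R^{-1}-1)I,
\]
the difference $g_3-g_M$ is a complex Hessian. Thus \emph{the torsion $\Tor_{ij\ov k}$ of $g_3$ is constant and independent of $s$}.

The metric $g_3$ is uniformly equivalent to $R\eta^{-1}\tilde\Phi''\oplus R^{-1}\tilde M^{\oplus m}\oplus\eta_1(R\eta)^{-1}$, evaluated at $Rz$. By Proposition \ref{model}(i) and the tame bounds on $\cE$, there is $c_3$ such that
\begin{equation}\label{pinch}
C^{-1}s^{p/2+c_3}I\le g_3\le Cs^{-p/2-c_3}I .
\end{equation}
Where \eqref{core} holds, the Chern connection and its curvature are block diagonal, and their first blocks are those of $\Phi''$. So Proposition \ref{model}(iii) gives, for $g_3$,
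\begin{equation}\label{large}
\min\Bigl(\sup_{B_{1/8}}|\Gamma|^2,\ \sup_{B_{1/8}}|\Rm|\Bigr)\ge C^{-1}R\eta A^{1-2/k}\ge C^{-1}s^{c_1-(5/2-2/k)p}.
\end{equation}

\smallskip
\emph{Step 5: an exact solution.} Solve $\det(g_3+\varphi'')=e^f\det g_3$ on $\ov{B_1}$ with $\varphi=0$ on the boundary. The metric $h^s=g_3+\varphi''$ has constant determinant and depends smoothly on $s$. Comparing $\varphi$ with multiples of the quadratic defining function of $B_1$, and using \eqref{detg2} and \eqref{pinch}, we get $|\varphi|\le Cs^{J-p/2-c_3}$.

We claim that there is $\kappa$, depending on $k$ and $m$ but not on $J$, such that with $\ell=s^\kappa$,
\[
g_3\ge\ell I,\qquad|\partial^jg_3|_0\le C_j\ell^{-1-j},\qquad|\partial^jf|_0\le C_js^J\ell^{-j}\qquad\text{on }B_{7/8}.
\]
The first and third bounds follow from \eqref{pinch} and \eqref{detg2}. Where $\sigma(Rz)\le9s$, the second follows from Steps 2 and 3. Around a point with $\sigma(Rz)\ge8s$, the metric $g_3$ is a stationary solution of the flow on the ball of radius $s/(4R)$. There the second bound follows from \eqref{pinch} and Proposition \ref{general} with $t_*=1$, whose constants depend only on the fixed torsion. This proves the claim.

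For large $J$, Lemma \ref{savin} therefore applies at every point of $B_{3/4}$ with $\delta=Cs^{J-p/2-c_3-7\kappa}$. So by choosing $J$ we can make $\|\varphi\|_{C^4(B_{3/4})}$ smaller than any prescribed power of $s$. The $2$-jet of $g_3$ and its inverse are bounded by powers of $s$ independent of $J$. We may thus fix $J$ and $s_0$ so that \eqref{pinch} and \eqref{large} hold for $h^s$ on $B_{3/4}$, for all $s\le s_0$.

\smallskip
\emph{Step 6: the flow.} Let $\hat g=h^{s_0}$. Given a large $N$, define $s_1$ by $N=C's_1^{-p/2-c_3}$, where $C'$ is a large constant. Apply Lemma \ref{slow} on $\ov{B_{3/5}}$ to the path $h^s$, with $s$ decreasing from $s_0$ to $s_1$. By \eqref{pinch} the resulting flow satisfies \eqref{equiv}. By \eqref{large}, at time $T$ the suprema of $|\Gamma|^2$ and $|\Rm|$ over $B_{1/8}$ are at least $C^{-1}N^a$, where
\[
a=\frac{(5/2-2/k)\,p-c_1}{p/2+c_3}.
\]
Since $c_1$ and $c_3$ depend only on $k$, we have $a\to5-4/k$ as $m\to\infty$. Assuming, as we may, that $\ve<1$, choose first $k$ and then $m$ so that $a>5-\ve/2$. Since $|\hat\nabla g|\ge|\Gamma|-CN^{3/2}$, both inequalities in (i) hold for large $N$.
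\end{proof}

\end{document}
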